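# The Loop Expansion of Classical Hard-Core Coulomb Systems Is Asymptotic to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the primitive model of electrolytes, with arbitrary real charges and arbitrary diameters, at fixed density and small inverse temperature β. Caillol's field theory provides a formal loop expansion of its pressure and free energy. We prove that, for every $N$, this expansion truncated after $N$ loops differs from the exact result in the thermodynamic limit by $O(\beta^{N+1})$. The only hypothesis is that the uncharged hard spheres forget their boundary conditions exponentially fast. It is verified in an explicit range of activities, which for equal diameters covers all packing fractions up to 0.115. The proof combines a maximum principle for the electric potential with the field equations, and uses no cluster expansion. In particular the random phase approximation is exact up to $O(\beta^2)$ and the two-loop free energy up to $O(\beta^3)$. The latter is given in closed form for unequal diameters.

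## I. Introduction

In the primitive model (PM), an electrolyte is represented by $M$ species of charged hard spheres (HS). The model is called special (SPM) when all diameters are equal.

Continuing his work with Raimbault [1], Caillol [2] wrote the PM as a scalar field theory and expanded it in the number of loops. He showed that the mean field term bounds the free energy from below, that one loop gives the random phase approximation (RPA), and he computed the two-loop free energy of the SPM. These results reproduce the mode expansion of Chandler and Andersen [3] and the high-temperature terms of Stell and Lebowitz [4]. Beyond mean field they are formal. Reference [2] expects the series to be asymptotic, on the basis of power counting and screening, but does not bound the remainder.

Rigorous results are more restricted. Lieb and Lebowitz established the thermodynamic limit [5]. Brydges, Federbush and Imbrie proved Debye screening by convergent expansions [6–8]. They treat the short-range forces by a Mayer series, and they use commensurate charges and conducting walls. Kennedy proved the Debye–Hückel law for charge-symmetric systems by correlation inequalities [9]. Boursier and Leblé recently obtained Debye–Hückel asymptotics for the two-dimensional one-component plasma [10].

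Here we bound the remainder at every order, for the general PM with free boundary conditions. The charges need be neither symmetric nor commensurate. The HS fluid may lie well outside the disc of convergence of its activity series. To our knowledge, even the Debye–Hückel term had not been proved in this generality.

Deducing asymptotic series from field equations and a priori bounds is a method of Brydges, Fröhlich and Sokal [11], developed by Shen, Zhu and Zhu [12], for positive $\phi^4$ measures. Our field measure is complex and its vertices are nonlocal, so both ingredients must be rebuilt. A different maximum principle, for the correlation functions of the one-component gas, was found by Thoma [13].

Section II defines the expansion and states the results. Section III bounds the electric potential, and Sec. IV expands the field correlations. The pressure is treated in Sec. V and the free energy in Sec. VI. Section VII concludes. Two appendices deal with the HS fluid.

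## II. The model and its loop expansion

### A. The model

An ion is a point $\xi=(x,\alpha)$, with charge $q_\alpha$ and diameter $\sigma_\alpha>0$. We take $q\neq0$ and $\max\sigma_\alpha=1$. Integrals over $\xi$ include the sum over species, and $\square$ denotes a cell of the unit cubic lattice. A configuration $\omega$ is the counting measure of non-overlapping ions centred in a cube $\Omega$ of side $L\ge1$. We write $\omega(a)=\sum_j a(\xi_j)$.

As in [2], each charge is smeared by a radial probability distribution $\tau_\alpha$, supported in the core and of finite self-energy. With $v_c=1/|x|$, the kernel

$$v(\xi,\xi')=q_\alpha q_{\alpha'}(\tau_\alpha*v_c*\tau_{\alpha'})(x-x')$$

is bounded, continuous and positive semidefinite. It equals the Coulomb interaction for non-overlapping ions. Define

$$\Psi_\omega(\xi)=\beta\int v(\xi,\xi')\,\omega(d\xi'),\qquad U(\omega)=\tfrac12\,\omega(\Psi_\omega),\qquad \Xi_\Omega(\nu,\beta)=\Xi^{HS}_\Omega(\nu)\,\langle e^{-U}\rangle_{HS}. \tag{2.1}$$

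Here $\langle\cdot\rangle_{HS}$ is the HS average at activities $z_\alpha=e^{\nu_\alpha}$. Since $U$ contains the self-energies $\nu^S_\alpha=\frac\beta2v(\xi,\xi)$, the physical reduced chemical potentials are $\nu-\nu^S$. Averages in the charged system are written $\langle\cdot\rangle$.

Throughout, β is small. Constants $C,c>0$ may depend on the ions, on a compact set of $\nu$ and on the order considered, but never on β or $L$. Each cell holds a bounded number of ions, so that

$$\text{the ions in a ball of radius } s\ge1 \text{ contribute at most } C\beta s^2 \text{ to } |\Psi_\omega|,\text{ at any point.} \tag{2.2}$$

The functions $L^{-3}\log\Xi_\Omega$ are convex and uniformly Lipschitz in $\nu$. Let $p(\nu,\beta)$ be their limit along any sequence $L\to\infty$ for which it exists. Our estimates do not depend on the sequence. The free energy density is

$$f(\rho,\beta)=\sup_\nu\,[\rho\cdot(\nu-\nu^S)-p(\nu,\beta)]. \tag{2.3}$$

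Both $p$ and $f$ include the factor β.

A total charge $Q$ costs $U\ge c\beta Q^2/L$. Configurations with $|Q|>L^{5/2}$ are therefore negligible, and

$$p(\nu+tq,\beta)=p(\nu,\beta)\qquad(t\in\mathbb R). \tag{2.4}$$

### B. The field representation

Let $g(\xi)$ be a centred Gaussian field of covariance $\beta v$, with expectation $\mathsf E$. For polynomials times exponentials of the field, and for integrals of such expressions, completing the square gives

$$\mathsf E[\mathcal F(g)\,e^{i\omega(g)}]=e^{-U(\omega)}\,\mathsf E\,\mathcal F(g+i\Psi_\omega). \tag{2.5}$$

In particular $\Xi_\Omega=\mathsf E\,\Xi^{HS}_\Omega[\nu+ig]$, which is the representation of [2]. For a function $\mathcal F(\phi,\omega)$ of the field and the ions we set

$$\mathcal E[\mathcal F]=\frac{\langle\mathsf E\,\mathcal F(g,\omega)e^{i\omega(g)}\rangle_{HS}}{\langle\mathsf E\,e^{i\omega(g)}\rangle_{HS}}=\langle\mathsf E\,\mathcal F(g+i\Psi_\omega,\omega)\rangle. \tag{2.6}$$

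The first form yields identities. The second involves only positive measures and yields bounds.

### C. The reference fluid

We assume the following weak mixing condition on an open set $\mathcal U$ of chemical potentials.

**(M)** Consider two HS Gibbs measures in a ball of radius $R$, with arbitrary boundary conditions. Their restrictions to the concentric ball of radius $R/2$ differ in total variation by at most $Ce^{-cR}$, locally uniformly in $\nu\in\mathcal U$.

This condition does not involve the charges or the temperature. Appendix B verifies it in two cases:

- for any PM, when the matrix $z_\alpha\frac\pi6(\sigma_\alpha+\sigma_\gamma)^3$ has spectral radius less than $e$;
- for the SPM, when $\frac{4\pi}3\sigma^3\sum_\alpha z_\alpha<11.6$, which covers all packing fractions up to 0.115.

Under (M) the infinite-volume HS state is unique and translation invariant. Let $G^{(n)}(d\xi_1\cdots d\xi_n)$ be the cumulant measures of $\omega$ in this state, coincident points included. Thus $G^{(1)}=\rho_\alpha\,d^3x$. Let $G^{(n)}_\eta$ be the same measures in a ball $B$ of radius $R$, centred on a cell $\square$, with boundary condition $\eta$. Appendix A proves the following facts. The last one does not use (M).

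**(R1)** $|G^{(n)}|(\square_1\times\dots\times\square_n)\le Ce^{-cd}$, where $d$ is the diameter of the union of the cells.

**(R2)** With its first argument in $\square$ and the others unrestricted, $G^{(n)}_\eta-G^{(n)}$ has total variation at most $Ce^{-cR}$.

**(R3)** The pressure $p_{HS}$ is smooth on $\mathcal U$, with gradient $\rho$. The derivative $\partial G^{(n)}/\partial\nu_\alpha$ is $G^{(n+1)}$ with one argument integrated over species $\alpha$.

**(R4)** $p_{HS}$ is strongly convex on bounded sets. For a convex set $A$ contained in a ball of radius $s\ge1$, and any boundary condition $\eta$,

$$\log\Xi^{HS}_{A,\eta}(\nu)=|A|\,p_{HS}(\nu)+O(s^{5/2}).$$

Let $\chi$ be the Hessian of $p_{HS}$ and put $S_0=q\cdot\chi q>0$. The saddle point of [2] shifts $\nu$ along $q$ until the HS fluid is neutral. In view of (2.4), we work directly on the hypersurface

$$\mathcal N=\{\nu\in\mathcal U:\ q\cdot\rho(\nu)=0\}.$$

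It is transverse to $q$ because $S_0>0$.

### D. The propagator

Regard $G=G^{(2)}$ as a matrix of convolution measures, and let $S=\sum_{\alpha,\gamma} q_\alpha q_\gamma\,\tau_\alpha*G_{\alpha\gamma}*\tau_\gamma$. This even measure has finite moments, total mass $S_0$ and Fourier transform $\tilde S\ge0$. The propagator is

$$\tilde\Delta(k)=\frac{4\pi}{k^2+4\pi\beta\tilde S(k)},\qquad K(\xi,\xi')=\beta q_\alpha q_{\alpha'}(\tau_\alpha*\Delta*\tau_{\alpha'})(x-x'). \tag{2.7}$$

It satisfies

$$\sup|K|\le C\beta,\qquad \sum_{\square'}\ \sup_{\square\times\square'}|K|\le C. \tag{2.8}$$

To see this, put $\kappa^2=4\pi\beta S_0$ and $Y=e^{-\kappa|x|}/|x|$. Then

$$\tilde\Delta=\frac{\tilde Y}{1+\beta\tilde Y(\tilde S-S_0)}.$$

Since $\|\nabla Y\|_1=8\pi/\kappa$, the function $\beta(Y*S-S_0Y)$ has $L^1$ norm $O(\beta^{1/2})$. A Neumann series shows that $\Delta$ is $Y$ convolved with a measure of total variation at most 2. Finally, $\tau_\alpha*Y*\tau_{\alpha'}$ is bounded uniformly in κ, and is at most $Y(|x|-1)$ for $|x|\ge2$. This gives (2.8).

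The following identities are read off in Fourier space:

$$\beta v=K+KG\,\beta v,\qquad \int K(\xi,\xi')\,d^3x'=\frac{q_\alpha q_{\alpha'}}{S_0}, \tag{2.9}$$

$$\beta\partial_\beta K=K-KGK,\qquad \partial_\nu K=-K(\partial_\nu G)K. \tag{2.10}$$

The right sides of (2.10) also obey (2.8). The diagrams below may therefore be differentiated under the integral sign.

### E. The diagrams and the main result

The Feynman rules are those of [2]. A line carries $K$, a vertex of degree $n\ge3$ carries $i^nG^{(n)}$, and each diagram is divided by its symmetry factor. The one-loop pressure is

$$p_1=-\frac12\int\frac{d^3k}{(2\pi)^3}\log\Big(1+\frac{4\pi\beta\tilde S(k)}{k^2}\Big). \tag{2.11}$$

For $\ell\ge2$, $p_\ell$ is the sum of the connected vacuum diagrams with $\ell$ loops, per unit volume. We write $\int_\square$ for an integral in which one leg is confined to a cell.

We also need $M_m^{[s]}(\xi_1,\dots,\xi_m)$. This is the sum of the diagrams with $m$ external points, no vacuum component, and $s$ more lines than vertices. We set $M_0^{[s]}=\delta_{s0}$. Since $2s\ge m+\#\text{vertices}$, the sum is finite, and it vanishes if $m>2s$.

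To bound a diagram, choose a spanning forest rooted at the external points, or at one vertex for a vacuum diagram. Bound each line outside the forest by $C\beta$. Then integrate the vertices, starting from the leaves, using (2.8) and (R1). Together with (2.10) and (R3), this gives

$$M_m^{[s]}=O(\beta^s),\qquad \partial_\nu^{\,j}p_\ell=O(\beta^\ell)\quad(j\ge0). \tag{2.12}$$

For $p_1$ itself, use $\log(1+y)\le y$.

**Theorem 1.** *Assume (M). For every $N\ge0$, uniformly for $\nu$ in compact subsets of $\mathcal N$,*

$$p(\nu,\beta)=p_{HS}(\nu)+\sum_{\ell=1}^Np_\ell(\nu,\beta)+O(\beta^{N+1}).$$

The corresponding statement at fixed densities is Theorem 2 of Sec. VI. From now on $\nu\in\mathcal N$.

## III. A bound on the electric potential

### A. Statement and reduction

Put $\theta=\beta^{1/12}$. The exponent is not optimal, but any positive power will suffice.

**Proposition 1.** *For every $L$ and every ball $B$ of radius $1\le R\le\beta^{-2/5}$,*

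$$\Big\langle\exp\Big(\frac c\theta\sup_B|\Psi_\omega|\Big)\Big\rangle\le C.$$

Set $\epsilon=\beta^{1/5}$ and $r=\epsilon^{-2}$, so that $\beta r^2=\epsilon\ll\theta^2$. Introduce

$$\psi(x)=\beta\sum_j\frac{q_j}{\max(|x-x_j|,1)}.$$

This potential obeys (2.2), and $\Psi_\omega(x,\alpha)=q_\alpha\psi(x)+O(\beta)$. It suffices to prove

$$\langle e^{\psi(x)/\theta}\rangle\le C\qquad\text{for all }x. \tag{3.1}$$

Indeed, changing $q$ to $-q$ gives the same bound for $-\psi$. Removing the ions within $4R$ of the centre of $B$ changes $\psi$ by $O(\epsilon)$ and makes it harmonic up to radius $3R$. By Poisson's formula, $\sup_B|\psi|$ is then at most $C\epsilon$ plus $C$ times the average of $|\psi|$ on the sphere of radius $2R$. Jensen's inequality gives the proposition.

If $L\le2r$, then (3.1) follows from (2.2). We assume $L>2r$.

### B. The maximum principle

Let $Z(x)=\langle e^{\psi(x)/\epsilon}\rangle$. This function is continuous, tends to 1 at infinity, and is subharmonic at distance greater than 1 from $\Omega$. If $\sup Z\le1$, then (3.1) holds. Otherwise $Z$ attains its maximum within distance 1 of $\Omega$. Take that point as the origin.

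Let $\langle\cdot\rangle_*$ be the Gibbs measure reweighted by $e^{\psi(0)/\epsilon}/Z(0)$. For every $y$,

$$\langle e^{(\psi(y)-\psi(0))/\epsilon}\rangle_*=Z(y)/Z(0)\le1.$$

Consequently

$$\langle\psi(y)-\psi(0)\rangle_*\le0,\qquad \langle(\psi(y)-\psi(0))_+\rangle_*\le\epsilon. \tag{3.2}$$

Let $Q_s$ be the total charge of the ions with $|x_j|\le s$. By Newton's theorem,

$$\psi(0)-\operatorname*{avg}_{|y|=r}\psi(y)=\beta\int_1^rQ_s\frac{ds}{s^2}+O(\beta).$$

The error comes from the $O(r^2)$ ions within distance 1 of the sphere, each of which contributes $O(\beta/r^2)$. The first inequality in (3.2) therefore gives

$$\int_1^r\langle Q_s\rangle_*\frac{ds}{s^2}\ge-C. \tag{3.3}$$

Next let $\psi^{\rm far}$ be the potential of the ions with $|x_j|>4r$. It differs from $\psi$ by $O(\epsilon)$. Put

$$b=\psi^{\rm far}(0),\qquad H=\sup_{|x|\le r}|\psi^{\rm far}(x)-b|.$$

The harmonic function $\psi^{\rm far}-b$ has zero mean on the sphere of radius $2r$. Poisson's formula thus bounds $H$ by $C$ times the mean of its positive part on that sphere. By (3.2),

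$$\langle H\rangle_*\le C\epsilon. \tag{3.4}$$

### C. The response of the fluid

We now show that a positive $b$ attracts a negative charge, which conflicts with (3.3).

Fix $s\in[1,r]$ and let $A=\Omega\cap\{|x|\le s\}$. Then $|A|\ge\frac\pi6(s-1)^3$. Condition on the ions $\eta$ outside $A$, which fixes $b$ and $H$. Under $\langle\cdot\rangle_*$, the ions inside $A$ have the HS weight with boundary condition $\eta$, multiplied by $e^{-bQ_s+I}$, where

$$|I|\le Cs^3(H+\epsilon).$$

Indeed, each of the $O(s^3)$ ions in $A$ feels the potential $b+O(H+\epsilon)$, and the reweighting adds $O(\beta s^2/\epsilon)$.

Let $\Lambda(t)$ be the logarithm of the partition function in $A$ with the factor $e^{-tQ_s+I}$. It is convex in $t$, and $-\Lambda'(b)$ is the conditional mean of $Q_s$. By (R4), for $0\le t\le1$,

$$\Lambda(t)=|A|\,p_{HS}(\nu-tq)+O\big(s^{5/2}+s^3(H+\epsilon)\big).$$

Neutrality and strong convexity give $p_{HS}(\nu-\theta q)\ge p_{HS}(\nu)+c\theta^2$. Hence, on the event $b\ge\theta$,

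$$\langle Q_s\mid\eta\rangle_*\le-\frac{\Lambda(\theta)-\Lambda(0)}\theta\le-c\theta|A|+\frac C\theta\big(s^{5/2}+s^3(H+\epsilon)\big).$$

On the event $b<\theta$, whose probability under $\langle\cdot\rangle_*$ we call $P_*$, we use only $Q_s\le Cs^3$. Insert both bounds in (3.3), use (3.4), and divide by $r^2$:

$$-Cr^{-2}\le-c\theta(1-P_*)+CP_*+C\epsilon/\theta.$$

Since $\epsilon\ll\theta^2$, this forces $P_*\ge c\theta$.

When $b<\theta$ we have $\psi(0)\le2\theta$, so $P_*\le e^{2\theta/\epsilon}/Z(0)$. Therefore $\sup Z\le C\theta^{-1}e^{2\theta/\epsilon}$. For all $x$ and all $t\ge0$, Markov's inequality gives

$$\mathrm{Prob}\,(\psi(x)>3\theta+t)\le C\theta^{-1}e^{-\theta/\epsilon}e^{-t/\epsilon}\le e^{-t/\epsilon}.$$

This implies (3.1) and proves Proposition 1. ∎

## IV. Field correlation functions

Let $M_m(\xi_1,\dots,\xi_m)=\mathcal E[\phi(\xi_1)\cdots\phi(\xi_m)]$. By (2.6), Proposition 1 and Hölder's inequality,

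$$|M_m|\le C\theta^m\qquad\text{everywhere.} \tag{4.1}$$

### A. Local expansion of the density

Formally, the density is a power series in the field with coefficients $G^{(k+1)}$. The next lemma bounds the remainder. It never divides by a HS partition function at complex activity, which might vanish.

**Lemma 2.** *Let $R=\theta^{-1/6}$, and let $\square$ be a cell whose concentric ball $B$ of radius $R$ lies in $\Omega$. Let $F$ be a product of $m\ge0$ fields at arbitrary points. Let $a=a_0$ or $a=a_0\phi$, where $a_0$ is a deterministic function with $|a_0|\le1_\square$. Put*

$$T=\sum_{k=0}^nT_k,\qquad T_k=\frac{i^k}{k!}\,G^{(k+1)}(a,\phi,\dots,\phi).$$

*Then $\big|\mathcal E[F\,(\omega(a)-T)]\big|\le C\theta^{(n+1)/2}$.*

*Proof.* Split $\omega$ into the ions $\omega_B$ inside $B$ and the ions $\eta$ outside. Define $T_\eta$ and $T_{\eta,k}$ as above, with $G_\eta^{(k+1)}$ in place of $G^{(k+1)}$. Put

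$$W=\beta^{1/2}+\beta R^2+\sup_B|\Psi_\omega|.$$

Proposition 1 gives $\langle e^{cW/\theta}\rangle\le C$.

First,

$$\mathcal E[F(T_\eta-T)]=O(e^{-cR}).$$

This follows from (2.6) and (R2). When all integration points lie in $B$, the fields are controlled by $W$. Otherwise $G_\eta$ vanishes, the measure is deterministic, and the pointwise moment bounds apply.

Next, let $\mu_\eta$ be the HS average over a configuration $\omega'$ in $B$ with boundary condition $\eta$. Define

$$X_\eta(\phi)=\mu_\eta\big[(\omega'(a)-T_\eta)\,e^{y}\big],\qquad y=i\omega'(\phi).$$

The relation between moments and cumulants is the formal identity $\mu_\eta[\omega'(a)e^y]=\mu_\eta[e^y]\sum_{k\ge0}T_{\eta,k}$. It shows that, with $a$ held fixed, the terms of $X_\eta$ of degree at most $n$ in $\phi$ cancel. Writing $e_j(y)=e^y-\sum_{l\le j}y^l/l!$, we obtain the exact formula

$$X_\eta=\mu_\eta\Big[\omega'(a)\,e_n(y)-\sum_{k=0}^nT_{\eta,k}\,e_{n-k}(y)\Big]. \tag{4.2}$$

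In the first form of (2.6), integrate over $\omega_B$ and then apply (2.5) to $\eta$ alone. The result is

$$\mathcal E[F(\omega(a)-T_\eta)]=\big\langle e^{U(\omega)-U(\eta)}\,\mathsf E\,(FX_\eta)(g+i\Psi_\eta)\big\rangle. \tag{4.3}$$

By (2.2), $|\Psi_\eta-\Psi_\omega|\le C\beta R^2$ and $|U(\omega)-U(\eta)|\le CR^3W$.

Now take $\phi=g+i\Psi_\eta$. At each point of $B$, every Gaussian $L^p$ norm of $\phi$ is $O(W)$. The norms of $y$ are thus $O(R^3W)$, and those of $T_{\eta,k}$ are $O((1+W)W^k)$. Moreover $|\mathrm{Re}\,y|\le CR^3W$. Since $|e_j(y)|\le|y|^{j+1}e^{|\mathrm{Re}\,y|}$, formula (4.2) gives

$$\big(\mathsf E|X_\eta|^2\big)^{1/2}\le C(1+W)(R^3W)^{n+1}e^{CR^3W}.$$

All moments of $F$ are bounded, and $R^3\theta=\theta^{1/2}$ is small. By Hölder's inequality, (4.3) is $O(\theta^{(n+1)/2})$. ∎

### B. The hierarchy

Fix $N$ and take $n=24(N+1)$, so that the error in Lemma 2 is $O(\beta^{N+1})$. For a family $M=(M_m)$ of bounded functions, define

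$$\begin{aligned}(\mathcal TM)_m={}&\sum_{l=2}^mK(\xi_1,\xi_l)\,M_{m-2}(\xi_2,\dots,\widehat{\xi_l},\dots,\xi_m)\\&+\sum_{k=2}^n\frac{i^{k+1}}{k!}\int K(\xi_1,\zeta_0)\,G^{(k+1)}(d\zeta_0\cdots d\zeta_k)\,M_{m+k-1}(\zeta_1,\dots,\zeta_k,\xi_2,\dots,\xi_m),\end{aligned}$$

where the hat marks an omitted argument.

Let $F=\phi(\xi_2)\cdots\phi(\xi_m)$ and $\Phi(\xi)=\mathcal E[\phi(\xi)F]$. Gaussian integration by parts gives $\Phi=\beta vJ$, with the finite measure

$$J(d\zeta)=\sum_{l=2}^mM_{m-2}(\dots\widehat{\xi_l}\dots)\,\delta_{\xi_l}(d\zeta)+i\,\mathcal E[F\,\omega(d\zeta)].$$

By (2.9), $\Phi=K(J+G\Phi)$.

Expand $\mathcal E[F\omega(d\zeta)]$ by Lemma 2. The term $k=0$ is proportional to $\rho$, and $K\rho=0$ by (2.9) and neutrality. The term $k=1$ cancels $G\Phi$. We are left with

$$M_m=(\mathcal TM)_m+\int K(\xi_1,\zeta)\,\mathcal R(d\zeta). \tag{4.4}$$

The remainder satisfies $|\mathcal R|(\square)\le C\beta^{N+1}$ for cells deeper than $R$ inside $\Omega$. For all other cells, the moment bounds give $|\mathcal R|(\square)\le C$.

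### C. Comparison with the diagrams

Put $\bar M_m=\sum_{s\le N}M_m^{[s]}$. In any diagram, the line leaving $\xi_1$ ends either at another external point or at a vertex. Deleting it lowers $s$ by one in the first case. Deleting it together with the vertex leaves $s$ unchanged in the second. Since $n\ge2N$, it follows that

$$\bar M_m=(\mathcal T\bar M)_m+O(\beta^{N+1}). \tag{4.5}$$

Let $D_m$ be the limit, as $d\to\infty$ at fixed β, of $\sup|M_m-\bar M_m|$. The supremum runs over all cubes $\Omega$ and all arguments deeper than $d$ inside $\Omega$.

**Proposition 3.** *For every $m$, $D_m=O(\beta^{N+1})$.*

*Proof.* We have $D_0=0$, and $D_m=O(\theta^m)$ by (4.1) and (2.12). Subtract (4.5) from (4.4). By (2.8) and (R1), integration points at depth less than $d/2$ contribute nothing as $d\to\infty$. Hence

$$D_m\le C\Big(\beta D_{m-2}+\sum_{k=2}^nD_{m+k-1}+\beta^{N+1}\Big),$$

the first term being absent for $m=1$.

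Suppose that $D_m=O(\theta^{m+j}+\beta^{N+1})$ for all $m$. Since $\beta\le\theta^3$, the inequality gives the same bound with $j+1$ in place of $j$. It holds for $j=0$, and $12(N+1)$ iterations complete the proof. ∎

## V. The pressure

At fixed $\nu$, Eqs. (2.1) and (2.6) give

$$\beta\partial_\beta\log\Xi_\Omega=-\langle U\rangle=\frac i2\sum_\square\mathcal E[\omega(1_\square\phi)].$$

Cells near the boundary are a vanishing fraction of the total. To the others we apply Lemma 2, with $F=1$ and $a=1_\square\phi$, and then Proposition 3.

The term containing $G^{(1)}$ vanishes. Indeed $\bar M_1$ is $K$ applied to a translation invariant function, so it is proportional to $q_\alpha$ by (2.9). We obtain

$$L^{-3}\beta\partial_\beta\log\Xi_\Omega=\sum_{\ell=1}^N\sum_{k\ge2}\frac k2\,\frac{i^k}{k!}\int_\square G^{(k)}M_k^{[\ell]}+\mathcal R_L(\beta), \tag{5.1}$$

with $\limsup_{L\to\infty}|\mathcal R_L(\beta)|\le C\beta^{N+1}$.

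The $\ell$-th term of (5.1) is $\beta\partial_\beta p_\ell$. For $\ell=1$ it equals $-\frac12\int_\square GK$, in agreement with (2.11). For $\ell\ge2$, the expression $\frac{i^k}{k!}\int_\square G^{(k)}M_k^{[\ell]}$ is the sum of the connected $\ell$-loop vacuum diagrams with one marked vertex of degree $k$. There are two kinds of terms:

- The terms $k\ge3$, weighted by $k/2$, count each diagram of $p_\ell$ once for each of its lines.
- The term $k=2$ replaces each line in turn by $-KGK$.

Together they replace each line in turn by $K-KGK$, which is $\beta\partial_\beta K$ by (2.10).

It remains to integrate over β. Proposition 1 gives $\langle U\rangle\le C\theta L^3$, so $|\mathcal R_L(t)|\le Ct^{1/12}$ for every $L$. This bound is integrable against $dt/t$. Since $p_\ell\to0$ as $\beta\to0$, Fatou's lemma yields

$$\limsup_{L\to\infty}\Big|L^{-3}\log\Xi_\Omega-p_{HS}-\sum_{\ell=1}^Np_\ell\Big|\le\int_0^\beta Ct^{N+1}\frac{dt}t.$$

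This proves Theorem 1. ∎

## VI. The free energy

### A. The Legendre transform

Fix neutral densities $\rho=\rho(\nu^0)$ with $\nu^0\in\mathcal N$. Let $\mathcal C$ be a small compact neighbourhood of $\nu^0$ in $\mathcal N$. As in [2], introduce a loop-counting parameter λ, and set

$$\mathcal A_N(\lambda)=\max_{\nu\in\mathcal C}\Big[\rho\cdot\nu-p_{HS}(\nu)-\sum_{\ell=1}^N\lambda^\ell p_\ell(\nu,\beta)\Big].$$

The mean field term is $f_0=f_{HS}(\rho)-\rho\cdot\nu^S$. For $1\le\ell\le N$, the $\ell$-loop free energy $f_\ell$ is the coefficient of $\lambda^\ell$ in $\mathcal A_N$. It does not depend on $N$.

**Theorem 2.** *Assume (M). Then $f_\ell=O(\beta^\ell)$ and, for every $N\ge0$,*

$$f(\rho,\beta)=\sum_{\ell=0}^Nf_\ell(\rho,\beta)+O(\beta^{N+1}).$$

*Proof.* The function $\rho\cdot\nu-p$ is concave, and it is constant along $q$ by (2.4). On $\mathcal C$ it lies within $O(\beta)$ of $\rho\cdot\nu-p_{HS}$, which has a nondegenerate maximum at $\nu^0$. Its maximum over $\mathcal C$ is therefore interior. By transversality this is a local maximum in $\mathbb R^M$, hence a global one. Theorem 1 now gives

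$$f=\mathcal A_N(1)-\rho\cdot\nu^S+O(\beta^{N+1}).$$

Write $\lambda^\ell p_\ell=(\lambda\beta)^\ell(\beta^{-\ell}p_\ell)$. By (2.12), the functions $\beta^{-\ell}p_\ell$ have derivatives of all orders bounded uniformly in β. By the implicit function theorem, $\mathcal A_N$ is a smooth function of $\lambda\beta$ near zero, with uniformly bounded derivatives. Taylor's formula concludes the proof. ∎

### B. One and two loops for the general PM

We have $f_1=-p_1(\nu^0)$, so $f_0+f_1$ is the RPA free energy of [2].

To extract its leading terms, put $y=4\pi\beta\tilde S/k^2$ and write $\log(1+y)=y+[\log(1+y)-y]$. Let $h_{\alpha\gamma}$ be the total pair correlation functions of the HS mixture.

The linear term cancels $-\rho\cdot\nu^S$ and leaves $\frac\beta2\sum\rho_\alpha\rho_\gamma\int h_{\alpha\gamma}v$. The smearing matters only inside the cores, where $h_{\alpha\gamma}=-1$. It drops out by neutrality, because

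$$\int(v_c-\tau_\alpha*v_c*\tau_\gamma)=\frac{2\pi}3\int|x|^2(\tau_\alpha+\tau_\gamma).$$

In the second term we may replace $y$ by $\kappa^2/k^2$. Their difference is at most $C\beta\min(1,k^{-2})$, so the error is at most $C\beta^2\int k^{-2}\min(1,k^{-2})\,d^3k$. Theorem 2 thus proves the Stell–Lebowitz form of the Debye–Hückel law:

$$f=f_{HS}+\frac\beta2\sum_{\alpha,\gamma}\rho_\alpha\rho_\gamma q_\alpha q_\gamma\int\frac{h_{\alpha\gamma}(x)}{|x|}\,d^3x-\frac{(4\pi\beta\,q\cdot\chi q)^{3/2}}{12\pi}+O(\beta^2). \tag{6.1}$$

At two loops, define

$$\begin{aligned}A_4&=\int_\square G^{(4)}(d1\,d2\,d3\,d4)\,K(1,2)K(3,4),\\A_3&=\int_\square G^{(3)}(d1\,d2\,d3)\,K(1,1')K(2,2')K(3,3')\,G^{(3)}(d1'd2'd3'),\\u_\alpha&=\int_\square G^{(3)}(d1\,d2\,d3)\,K(2,3),\qquad\text{with leg 1 of species }\alpha.\end{aligned}$$

The three two-loop diagrams and (2.9) give

$$p_2=\frac{A_4}8-\frac{A_3}{12}-\frac{(q\cdot u)^2}{8S_0},\qquad\nabla p_1=-\frac u2.$$

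The tangent space of $\mathcal N$ is $q\cdot\chi\,d\nu=0$. Maximizing over it gives

$$f_2=-p_2+\tfrac12\nabla p_1\cdot\big(\chi^{-1}-qq^T/S_0\big)\nabla p_1.$$

The terms in $q\cdot u$ cancel. For arbitrary charges and diameters we conclude that

$$f=f_0+f_1-\frac{A_4}8+\frac{A_3}{12}+\frac18\,u\cdot\chi^{-1}u+O(\beta^3). \tag{6.2}$$

### C. The SPM

Take equal diameters and a common smearing τ. Put $D=\tau*\Delta*\tau$ and $\rho_{(k)}=\sum_\alpha\rho_\alpha q_\alpha^k$. The reference system is a one-component HS fluid, with correlation function $h$ and independent species labels.

In $G^{(n)}$, a group of $k$ coincident legs carrying charge factors contributes $\rho_{(k)}$, and $\rho_{(1)}=0$. Hence $\tilde S=\rho_{(2)}\tilde\tau^2$ and $u_\alpha=\beta D(0)\sum_\gamma\chi_{\alpha\gamma}q_\gamma^2$. Likewise

$$A_4=u\cdot\chi^{-1}u+2\beta^2\rho_{(2)}^2\int hD^2,\qquad A_3=\beta^3\rho_{(3)}^2\int D^3.$$

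With $\kappa^2=4\pi\beta\rho_{(2)}$, Eq. (6.2) becomes

$$\begin{aligned}f={}&f_{HS}+\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\log\Big(1+\frac{\kappa^2\tilde\tau^2}{k^2}\Big)-\frac{\kappa^2\tilde\tau^2}{k^2}\Big]\\&-\frac{\beta^2}4\rho_{(2)}^2\int hD^2+\frac{\beta^3}{12}\rho_{(3)}^2\int D^3+O(\beta^3).\end{aligned} \tag{6.3}$$

We add two comments.

(a) Apart from the error term, (6.3) is the two-loop formula of [2]. It is now proved, with no hypothesis, for packing fractions up to 0.115. Its last integral grows like $\log(1/\kappa)$, so the charge asymmetry term is larger than the remainder when $\rho_{(3)}\ne0$.

(b) The exact free energy does not depend on the $\tau_\alpha$. By Theorem 2, two choices of smearing give $N$-loop free energies that differ by $O(\beta^{N+1})$. Reference [2] had expressed the hope that this dependence would weaken with the order.

## VII. Conclusion

Whenever the uncharged spheres satisfy (M), we have shown the following.

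- The $N$-loop pressure and free energy of the PM are exact up to $O(\beta^{N+1})$, for every $N$.
- The bulk field correlations are also asymptotic to their diagrams, uniformly in the positions.
- The formulas (6.1)–(6.3) hold with the stated remainders.

The results are unconditional in the ranges of Appendix B. They extend at once to any larger range in which (M) is established for uncharged spheres. We have not shown that the series converges or that screening is exponential. Nor do the estimates reach the low temperatures of the liquid–vapour transition.

## Appendix A: Properties of the reference fluid

**Proof of (R4).** The HS partition function is submultiplicative over disjoint sets, and multiplicative over sets more than a unit distance apart. It obeys $1\le\Xi^{HS}_A\le e^{C|A|}$. For a cube of side $l$ it follows that

$$l^3p_{HS}\le\log\Xi^{HS}\le(l+1)^3p_{HS}.$$

A boundary condition affects only a layer of unit thickness. Fill the rest of $A$ with cubes of side $l$ separated by unit corridors. The uncovered volume is $O(s^3/l+s^2l)$, and $l=\sqrt s$ gives the error $O(s^{5/2})$.

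Strong convexity is a compressibility bound of Ginibre's type [14]. Place balls of diameter less than $\min\sigma_\alpha$ on a lattice of mesh 3, and condition on the ions outside them. The balls are then independent.

With probability at least $c$, no outside ion lies within distance 1 of a given ball. That ball is then empty, or holds one ion of any prescribed species, each with probability at least $c$. Hence $\mathrm{Var}\,\omega(a)\ge c|a|^2L^3$ for every vector $(a_\alpha)$ and large $L$. This lower bound on the Hessian gives strong convexity in the limit.

**Proof of (R1) and (R2).** Centre $\square_1$ at the origin, and let $d$ be the largest distance to the other cells. Put $R=\infty$ for the infinite system. Consider the $n$ shells

$$t/2\le|x|\le t,\qquad t=4^{-j}\min(d,R),\quad j=1,\dots,n.$$

If $\min(d,R)$ is large, each cell meets at most one shell and $\square_1$ meets none. Some shell therefore meets no cell, and it separates the cells into two nonempty groups.

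By (M), the joint law of the two groups is within $Ce^{-ct}$ of a product law. A cumulant is a polynomial in moments that vanishes for a product law, and each cell holds boundedly many ions. So both $G^{(n)}$ and $G^{(n)}_\eta$ have total variation at most $Ce^{-c\min(d,R)}$ on the product of the cells. This proves (R1).

For (R2), use this bound when $d>R/4$. When $d\le R/4$, apply (M) directly.

**Proof of (R3).** The differentiation formula holds in a finite ball. By (R2), both sides converge locally uniformly in $\nu$ as $R\to\infty$. By (M), the mean density in a large cube converges to $\rho$, so $\nabla p_{HS}=\rho$.

## Appendix B: Verification of (M)

**Arbitrary diameters.** We adapt the recursion of Michelen and Perkins [15] to mixtures. Let $w(\xi)\le z_\alpha$ be an activity function of bounded support, and $\rho_w$ the corresponding density. A boundary condition merely sets $w$ to zero on some region.

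Switch off the activity in a set $A$ of positions and species by sweeping a plane across it, one species at a time. This gives

$$\frac{\Xi^{HS}[w1_{A^c}]}{\Xi^{HS}[w]}=\exp\Big(-\int_A\rho_{w_\zeta}(\zeta)\,d\zeta\Big), \tag{B1}$$

where $w_\zeta$ is $w$ with the part of $A$ swept before $\zeta$ removed. If $A$ is the set of ions that overlap $\xi$, the left side is $\rho_w(\xi)/w(\xi)$.

Let $E_k(\alpha)$ be the supremum of $\big(\sqrt{\rho_w(\xi)}-\sqrt{\rho_{w'}(\xi)}\big)^2$, over $\xi$ of species α and over $w,w'$ that agree within distance $k$ of $\xi$. The function $t\mapsto e^{-t^2/2}$ has Lipschitz constant $e^{-1/2}$. Apply this to the $L^2(A)$ norm of $\sqrt{\rho_{w_\zeta}(\zeta)}$ in (B1):

$$E_{k+1}(\alpha)\le\frac{z_\alpha}e\sum_\gamma\frac\pi6(\sigma_\alpha+\sigma_\gamma)^3E_k(\gamma).$$

Under the spectral condition of Sec. II C, $E_k$ decays exponentially.

The probability density of a configuration in the ball of radius $R/2$ is a product of activities times the ratio (B1). Here $A$ is that ball together with the region excluded by the configuration. Changing the boundary condition at radius $R$ multiplies this density by $\exp O(R^3e^{-cR})$. This proves (M).

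**Equal diameters.** The labels are independent, so it suffices to treat one-component spheres at activity $z=\sum_\alpha z_\alpha$. Put $V=\frac{4\pi}3\sigma^3$.

Göbel et al. [16] prove strong spatial mixing in three dimensions below their spectral threshold, which is $Vz\approx11.604$. Precisely, take two activity functions bounded by such a $z$. The corresponding laws on a region $A$ differ in total variation by at most $C|A|e^{-cd}$, where $d$ is the distance from $A$ to the set on which the functions differ. This implies (M). For comparison, the activity series diverges for $Vz>1$ [17].

The total density satisfies $\rho\ge z(1-V\rho)$, since $\rho/z$ is the probability that a ball of volume $V$ is empty. At $Vz=11.6$ the packing fraction $V\rho/8$ is therefore at least $11.6/(8\times12.6)>0.115$. By continuity, every smaller packing fraction is attained in the range $Vz<11.6$.

## References

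1. J.-M. Caillol and J.-L. Raimbault, arXiv:cond-mat/0104173; J.-L. Raimbault and J.-M. Caillol, arXiv:cond-mat/0104174.
2. J.-M. Caillol, *Sine-Gordon theory for the equation of state of classical hard-core Coulomb systems. III. Loopwise expansion*, arXiv (2003); J. Stat. Phys. **115**, 1461 (2004).
3. D. Chandler and H. C. Andersen, J. Chem. Phys. **54**, 26 (1971).
4. G. Stell and J. L. Lebowitz, J. Chem. Phys. **49**, 3706 (1968).
5. E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).
6. D. C. Brydges, Commun. Math. Phys. **58**, 313 (1978); D. C. Brydges and P. Federbush, ibid. **73**, 197 (1980).
7. J. Z. Imbrie, Commun. Math. Phys. **87**, 515 (1983).
8. D. C. Brydges and Ph. A. Martin, *Coulomb systems at low density*, arXiv:cond-mat/9904122.
9. T. Kennedy, Commun. Math. Phys. **92**, 269 (1983).
10. J. Boursier and T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.
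11. D. C. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).
12. H. Shen, R. Zhu and X. Zhu, arXiv:2108.11312.
13. E. Thoma, *A maximum principle for the Coulomb gas*, arXiv:2501.02733.
14. J. Ginibre, Phys. Lett. A **24**, 223 (1967).
15. M. Michelen and W. Perkins, J. Stat. Phys. **189**, 9 (2022); Commun. Math. Phys. **399**, 367 (2023).
16. A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, *Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps*, arXiv:2606.28009.
17. J. Groeneveld, Phys. Lett. **3**, 50 (1962); O. Penrose, J. Math. Phys. **4**, 1312 (1963).
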